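# A short proof of the Morita theorem for Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Kaoutit and Kowalzig proved that two flat commutative Hopf algebroids have tensor equivalent comodule categories if and only if they are joined by a principal bibundle, if and only if they are weakly equivalent. We give a short, self-contained proof. A Künneth formula places both Hopf algebroids inside one groupoid, and the arrows between them form the bibundle. We also show that flatness can be dropped if the bibundle is required to be pure instead of faithfully flat.

## 1. Introduction

Fix a commutative ring $k$. A *ring* means a commutative $k$-algebra, and a *tensor equivalence* means a $k$-linear symmetric monoidal equivalence. The other definitions are recalled in §2.

**Theorem 1** (El Kaoutit–Kowalzig [EK, Theorem A]). *For flat Hopf algebroids $(A,H)$ and $(B,K)$, the following are equivalent.*

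1. *The categories $\mathrm{Comod}_H$ and $\mathrm{Comod}_K$ are tensor equivalent.*
2. *There is a principal $(H,K)$-bibundle.*
3. *There are weak equivalences $(A,H)\to(P,J)\leftarrow(B,K)$ with $(P,J)$ flat.*

Linearity over $k$ is implicit in [EK], and it is automatic for $k=\mathbb Z$. It is needed in general, as shown by $k=\mathbb Q[x]$, $A=H=k/(x)$, $B=K=k/(x-1)$.

### Previous work

Hovey [H] and Hovey–Strickland [HS, Theorem 6.2] gave criteria for a morphism to be a weak equivalence. The implication (1)⇒(3) is the tensor form of [HS, Conjecture 6.3]. For Hopf algebras, the relation between monoidal equivalences and bibundles is due to Schauenburg [Sch]. I know of two routes to the general case.

* The proof in [EK] builds coactions on the image of $H$ using Eilenberg–Watts isomorphisms and proves that this image is principal on one side. It obtains the other side by studying invertible 1-cells in a bicategory of bundles under the cotensor product.
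* Lurie's Tannaka duality [L, Theorem 5.11], extended to flat presentations by Schäppi [S1, Theorem 1.2.1] (see also [Br]), turns a tensor equivalence into an equivalence of stacks. Naumann [N, §3.3] turns this into a chain of weak equivalences. This route is short to quote, but the duality theorem contains the difficulty.

### What is new

The main contribution is the proof of Theorem 1 in §§3–4. It has three steps.

* The regular comodule $E=H$ satisfies a Künneth formula for $\Gamma=\mathrm{Hom}(\mathbf 1,-)$. Hence so does the image $E'$ of $K$ under a tensor equivalence.
* Any family of algebras satisfying this formula defines a groupoid. For the pair $E,E'$, the groupoid axioms give both actions on $P=\Gamma(E\otimes E')$, their compatibility, and both principality conditions at once.
* A bibundle $P$ identifies the base changes of $H$ and $K$ to $P$. Each base change is a weak equivalence, because comodules are kernels of maps between cofree comodules.

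The proof uses only the definitions and elementary facts in §2. It needs no stacks, Tannaka duality, Eilenberg–Watts theorem, cotensor products, translation-map identities or bicategories. It also quotes no descent or comonadicity theorem. The 2-categorical refinements in [EK, Theorems B and C] are not treated here.

As a by-product, §5 extends Theorem 1 to Hopf algebroids that are not flat. I have not found this extension in the literature.

Several of the ideas are borrowed. Forming $\Gamma(E\otimes E)$ imitates Adams's construction of $E_*E$ [A]. Replacing a presentation by an algebra follows Deligne [D] and Schäppi [S2, §3], and $E\otimes E'$ corresponds to the fibre product of presentations used in [N]. The flatness argument in Lemma 1 is that of [L, Example 5.8]. Lemma 2 is the Grothendieck–Segal nerve argument [Se]. For bitorsors as parts of a larger groupoid, compare [Bi]. Lemma 4 is a case of [H, Theorems C and D], which we reprove directly.

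## 2. Definitions

These are the definitions of [EK]; see also [R, Appendix A1]. For rings $X$ and $R$, write $X(R)$ for the set of ring maps $X\to R$, called *points* of $X$. We use Yoneda's lemma freely.

**Hopf algebroids.** A Hopf algebroid $(A,H)$ is a groupoid with objects $A(R)$ and arrows $H(R)$, natural in $R$. Its structure maps are $s,t:A\to H$, the counit $\varepsilon$, the coproduct $\Delta$ and the antipode $S$. An arrow $g$ has *left end* $g\circ s$ and *right end* $g\circ t$. The product $gg'=(g\otimes g')\circ\Delta$ is defined when the right end of $g$ is the left end of $g'$.

The Hopf algebroid is *flat* if $s$, or equivalently $t$, is flat. Both are then faithfully flat, since $\varepsilon$ splits them.

**Comodules.** For an $A$-module $N$, put $CN=N\otimes_{A,s}H$, with $A$ acting through $t$. A comodule is an $A$-module $M$ with a coassociative, counital, $A$-linear map $M\to CM$, written $m\mapsto m_{(0)}\otimes m_{(1)}$. The tensor product $M\otimes M'$ is $M\otimes_AM'$ with the diagonal coaction, and the unit is $\mathbf 1=A$. If $H$ is flat, comodules form an abelian category in which exactness is tested on underlying modules.

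With the coaction $1\otimes\Delta$, the module $CN$ is the *cofree* comodule:
$$\mathrm{Hom}_H(M,CN)\cong\mathrm{Hom}_A(M,N).\tag{2.1}$$
The bijection is composition with $1\otimes\varepsilon$. Its inverse sends $f$ to $m\mapsto f(m_{(0)})\otimes m_{(1)}$.

A morphism $\phi:(A,H)\to(P,J)$ induces a $k$-linear symmetric monoidal functor $\phi_*=-\otimes_AP$ on comodules. It is a *weak equivalence* if $\phi_*$ is an equivalence.

**Bibundles.** Let $P$ be a ring with maps $\alpha:A\to P$ and $\beta:B\to P$. A point $p$ of $P$ has left end $p\circ\alpha$ and right end $p\circ\beta$. An $(H,K)$-bicomodule algebra structure on $P$ is a pair of commuting groupoid actions $gp$ and $ph$ on $P(R)$, natural in $R$, where $g\in H(R)$ and $h\in K(R)$. As for arrows, a product is defined when the adjacent ends agree, and it keeps the two outer ends.

Such a $P$ is a *principal bibundle* if:

* **(B1)** points $p,q$ with the same right end satisfy $p=gq$ for a unique $g$, and points $p,q$ with the same left end satisfy $p=qh$ for a unique $h$;
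* **(B2)** $\alpha$ and $\beta$ are faithfully flat.

Condition (B1) says exactly that the canonical maps $P\otimes_BP\to H\otimes_AP$ and $P\otimes_AP\to P\otimes_BK$ are bijective.

## 3. From a tensor equivalence to a bibundle

Let $\mathcal C$ be a $k$-linear symmetric monoidal category. An *algebra* is a commutative monoid in $\mathcal C$. The tensor product of algebras is their coproduct. For an algebra $T$, the set $\Gamma T=\mathrm{Hom}_{\mathcal C}(\mathbf 1,T)$ is a ring. In $\mathrm{Comod}_H$ it is the subring of coinvariant elements of $T$.

We say that an algebra $E$ *satisfies Künneth* if, for all algebras $T,T'$, the natural map
$$\Gamma(T\otimes E)\otimes_{\Gamma E}\Gamma(E\otimes T')\longrightarrow\Gamma(T\otimes E\otimes T')\tag{3.1}$$
is bijective. When $\mathcal C$ is abelian, we call an algebra $T$ a *cover* if $-\otimes T$ is exact and faithful on $\mathcal C$.

**Lemma 1.** *Let $E$ be the algebra $CA=H$ in $\mathrm{Comod}_H$.*

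*(a) $E$ satisfies Künneth.*

*(b) If $H$ is flat, then $E$ is a cover, and $\Gamma E\to\Gamma(E\otimes T)$ is faithfully flat for every cover $T$.*

*Proof.* For an $A$-module $N$ and a comodule $M$, consider the natural map
$$CN\otimes M\longrightarrow C(N\otimes_AM),\qquad (n\otimes u)\otimes m\mapsto(n\otimes m_{(0)})\otimes um_{(1)}.\tag{3.2}$$
It is a comodule map, since it corresponds under (2.1) to $(1\otimes\varepsilon)\otimes1$. By the antipode identities it has the inverse
$$(n\otimes m)\otimes u\mapsto\big(n\otimes uS(m_{(1)})\big)\otimes m_{(0)}.$$

Take $N=A$ and let $M=T$ be an algebra. Then $\Gamma(E\otimes T)\cong\Gamma(CT)\cong T$ by (2.1). This bijection is the restriction of the ring map $\varepsilon\otimes1$. So we have a ring isomorphism, natural in $T$,
$$e_T:\Gamma(E\otimes T)\xrightarrow{\ \sim\ }T.\tag{3.3}$$
Under $e$, the map (3.1) becomes the identity of $T\otimes_AT'$. This proves (a).

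If $H$ is flat, then $C$ and $-\otimes E$ are exact and faithful, because $s$ and $t$ are faithfully flat. For a cover $T$, the functor $C(-\otimes_AT)\cong C(-)\otimes T$ is therefore exact and faithful. Since $C$ reflects exactness, $-\otimes_AT$ is exact and faithful on $A$-modules. Finally, $e$ identifies $\Gamma E\to\Gamma(E\otimes T)$ with $A\to T$. ∎

Now let $(E_i)$ be a family of algebras in $\mathcal C$, and let $R$ be a ring. An *$n$-simplex* is a list of indices $i_0,\dots,i_n$ together with a ring map
$$z:\Gamma(E_{i_0}\otimes\dots\otimes E_{i_n})\to R.$$
Take any list $a_0,\dots,a_m$ in $\{0,\dots,n\}$, in any order and with repetitions allowed. There is an algebra map
$$E_{i_{a_0}}\otimes\dots\otimes E_{i_{a_m}}\to E_{i_0}\otimes\dots\otimes E_{i_n}$$
that sends factor $j$ identically to factor $a_j$. Restricting $z$ along it gives an $m$-simplex $z_{a_0\dots a_m}$. Restricting twice is the same as restricting along the composite list.

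**Lemma 2.** *Suppose every $E_i$ satisfies Künneth. Then the $0$-simplices and $1$-simplices are the objects and arrows of a groupoid, natural in $R$. An arrow $v$ has left end $v_0$ and right end $v_1$, and $z_{01}z_{12}=z_{02}$ for every $2$-simplex $z$.*

*Proof.* By (3.1), if $y$ is an $n$-simplex and $v$ is a $1$-simplex with $y_n=v_0$, there is a unique $(n+1)$-simplex $z$ with $z_{0\dots n}=y$ and $z_{n,n+1}=v$. For $n=1$, this shows that the stated rule defines a product with the correct ends. Applying the rule to $z_{abc}$ gives
$$z_{ab}z_{bc}=z_{ac}$$
for every simplex $z$ and all $a,b,c$.

Any three composable arrows are $z_{01},z_{12},z_{23}$ for some $3$-simplex $z$, and both bracketings of their product equal $z_{03}$. For an arrow $v=v_{01}$ we have
$$v_{00}v=v=vv_{11},\qquad vv_{10}=v_{00},\qquad v_{10}v=v_{11}.$$
So $x_{00}$ is the identity of an object $x$, and $v_{10}$ is the inverse of $v$. ∎

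**Lemma 3.** *The groupoid of the single algebra $E=H$ in $\mathrm{Comod}_H$ is naturally isomorphic to $(A(R),H(R))$.*

*Proof.* The inclusions of the factors, $g_0,\dots,g_n:H\to E^{\otimes(n+1)}$, are points of $H$ with a common right end. The diagonal coaction multiplies all of them on the right by the same arrow. This does not change their left ends $g_a\circ s$ or their quotients $g_ag_b^{-1}$, so these points take values in the coinvariant subring. In particular we get ring maps
$$s:A\to\Gamma E,\qquad d=g_0g_1^{-1}:H\to\Gamma(E\otimes E).$$
The isomorphism (3.3) sets $g_0$ equal to an identity arrow. Hence $e_{\mathbf 1}\circ s=\mathrm{id}_A$ and $e_E\circ d=S$, so $s$ and $d$ are isomorphisms.

Thus $x\mapsto x\circ s$ and $v\mapsto v\circ d$ are bijections on objects and arrows. They preserve ends, because the ends of $g_0g_1^{-1}$ are $g_0\circ s$ and $g_1\circ s$. They preserve products, as one sees by applying a $2$-simplex to the identity $(g_0g_1^{-1})(g_1g_2^{-1})=g_0g_2^{-1}$. ∎

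**Proof of (1)⇒(2).** Let $G:\mathrm{Comod}_K\to\mathrm{Comod}_H$ be a tensor equivalence. Put $E=H$ and $E'=G(K)$. The functor $G$ preserves algebras, their coproducts, the rings $\Gamma T$, and exactness. So Lemmas 1 and 3 also hold for $E'$, with $(B,K)$ in place of $(A,H)$.

Apply Lemma 2 to the two-member family $(E,E')$. By Lemma 3, the resulting groupoid has object set $A(R)\sqcup B(R)$, and it contains $(A(R),H(R))$ and $(B(R),K(R))$ as full subgroupoids. The arrows with left end in $A(R)$ and right end in $B(R)$ are the points of
$$P=\Gamma(E\otimes E').$$
Their ends are given by $\alpha:A\cong\Gamma E\to P$ and $\beta:B\cong\Gamma E'\to P$.

Multiplication in the groupoid gives commuting actions of $H(R)$ and $K(R)$ on $P(R)$. Condition (B1) holds with $g=pq^{-1}$ and $h=q^{-1}p$. Condition (B2) is Lemma 1(b), applied to $E$ with the cover $E'$ and to $E'$ with the cover $E$. ∎

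## 4. From a bibundle to weak equivalences

For a ring map $\alpha:A\to P$, put $H_\alpha=P\otimes_{A,s}H\otimes_{t,A}P$. Its points are the triples $(p,g,q)$ in which $g$ has left end $p\circ\alpha$ and right end $q\circ\alpha$. The product
$$(p,g,q)(q,g',r)=(p,gg',r)$$
makes $(P,H_\alpha)$ a Hopf algebroid. The projection $(p,g,q)\mapsto g$ defines a morphism $\phi:(A,H)\to(P,H_\alpha)$.

**Lemma 4.** *If $H$ is flat and $\alpha$ is faithfully flat, then $H_\alpha$ is flat and $\phi$ is a weak equivalence.*

*Proof.* Write $J=H_\alpha$. Call an $H$-comodule *good* if it is $CN$ for some $P$-module $N$. For such an $N$,
$$\phi_*CN=N\otimes_AH\otimes_AP=N\otimes_PJ.$$
This is exact in $N$, so $J$ is flat. On both sides the coaction is given by $\Delta$ on the factor $H$. So $\phi_*CN$ is the cofree $J$-comodule on $N$.

By (2.1) for $H$ and for $J$, the map
$$\phi_*:\mathrm{Hom}_H(M,CN)\to\mathrm{Hom}_J(\phi_*M,\phi_*CN)\tag{4.1}$$
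becomes the map $\mathrm{Hom}_A(M,N)\to\mathrm{Hom}_P(M\otimes_AP,N)$ that sends $f$ to $m\otimes x\mapsto xf(m)$. Hence (4.1) is bijective.

Every $H$-comodule $M'$ embeds in a good one: the injection $M'\to M'\otimes_AP$ factors through a comodule map $M'\to C(M'\otimes_AP)$ by (2.1). Embedding the cokernel in the same way, we see that $M'$ is the kernel of a map between good comodules. Since $\phi_*$ is exact and $\mathrm{Hom}$ preserves kernels, (4.1) remains bijective with $M'$ in place of $CN$. So $\phi_*$ is fully faithful.

Likewise, every $J$-comodule $L$ embeds in a cofree one by its coaction, and is therefore the kernel of a map $\phi_*CN\to\phi_*CN'$. By (4.1) this map is $\phi_*f$ for some $f$. Hence $L\cong\phi_*(\ker f)$. ∎

**Proof of (2)⇒(3).** Let $(P,\alpha,\beta)$ be a principal bibundle. Given a point $(p,g,q)$ of $H_\alpha$, the points $gq$ and $p$ have the same left end. By (B1) there is a unique $h$ with
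$$gq=ph,$$
and $(p,h,q)$ is then a point of $K_\beta$. Symmetrically, each point $(p,h,q)$ of $K_\beta$ determines a unique such $g$.

This natural bijection preserves products: if $gq=ph$ and $g'r=qh'$, then $gg'r=gqh'=phh'$. Thus we have
$$(A,H)\longrightarrow(P,H_\alpha)\cong(P,K_\beta)\longleftarrow(B,K).$$
By (B2) and Lemma 4, the middle term is flat and both arrows are weak equivalences. ∎

**Proof of (3)⇒(1).** Both induction functors are tensor equivalences. Compose one with a quasi-inverse of the other. ∎

This completes the proof of Theorem 1.

## 5. A by-product: removing flatness

A ring map $A\to P$ is *pure* if $N\to N\otimes_AP$ is injective for every $A$-module $N$. Pure maps are stable under base change and composition.

**Theorem 2.** *For arbitrary Hopf algebroids $(A,H)$ and $(B,K)$, the following are equivalent.*

1. *Their comodule categories are tensor equivalent.*
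2. *There is a bicomodule algebra $(P,\alpha,\beta)$ satisfying* (B1), *with $\alpha$ and $\beta$ pure.*
3. *There are weak equivalences $(A,H)\to(P,J)\leftarrow(B,K)$ for some Hopf algebroid $(P,J)$.*

For this extension only, we quote two results.

* **Pure descent** (Joyal–Tierney; see [M]). If $A\to P$ is pure, then $-\otimes_AP$ is an equivalence from $A$-modules to $P$-modules with descent data.
* **Comodules on points** [H, Theorem A]. For $x\in A(R)$, put $M_x=M\otimes_{A,x}R$. A coaction on $M$ is the same as a family of $R$-linear maps $g_*:M_{g\circ t}\to M_{g\circ s}$, for $g\in H(R)$, compatible with base change, products and identities. Comodule maps are the linear maps commuting with every $g_*$.

*Proof.* Flatness entered §§3–4 only through Lemma 1(b) and Lemma 4. We replace these two steps.

*The maps $\alpha,\beta$ constructed in §3 are pure.* For a $K$-comodule $M$, the unit map $M\to M\otimes K$ is injective, since $1\otimes\varepsilon$ splits it. Applying $G$, we find that $M\to M\otimes E'$ is a monomorphism for every $H$-comodule $M$.

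For $M=CN$, the isomorphism (3.2) identifies this monomorphism with $C(\eta)$, where $\eta:N\to N\otimes_AE'$ is the unit map. Let $i$ be the inclusion of $\ker\eta$. Then $C(\eta)C(i)=0$, so $C(i)=0$. Applying $1\otimes\varepsilon$ gives $i=0$. Thus $A\to E'$ is pure, and (3.3) identifies this map with $\alpha$. The argument for $\beta$ is symmetric.

*If $\alpha$ is pure, then $\phi:(A,H)\to(P,H_\alpha)$ is a weak equivalence.* Write $J=H_\alpha$, and let $L$ be a $J$-comodule. The arrows $(p,1,q)$ give a descent datum on $L$. So $L=M\otimes_AP$ for an $A$-module $M$, with these arrows acting as identities. Since
$$(p',g,q')=(p',1,p)(p,g,q)(q,1,q'),$$
the map $(p,g,q)_*:M_{g\circ t}\to M_{g\circ s}$ depends only on $g$. In particular, the universal such map, defined over $J$, has equal base changes along the two maps $J\to J\otimes_HJ$.

The map $H\to J$ is pure, being a composite of two base changes of $\alpha$. So the universal map descends to $H$. This defines $g_*$ for every $g$, with $g_*=(p,g,q)_*$.

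An equality of $R$-linear maps can be checked after a pure extension of $R$. Any finite set of points of $A$ lifts to $P$ over such an extension: tensor $R$ with one copy of $P$ for each point. Hence the maps $g_*$ respect products and identities, because the maps $(p,g,q)_*$ do. So $M$ is an $H$-comodule and $L=\phi_*M$.

Finally, a comodule map $\phi_*M\to\phi_*M'$ commutes with the arrows $(p,1,q)$, so it descends to a unique $A$-linear map $M\to M'$. This map commutes with every $g_*$, by the same check after a pure extension. Thus $\phi_*$ is also fully faithful. ∎

## References

[A] J. F. Adams, *Lectures on generalised cohomology*, Lecture Notes in Math. 99, Springer, 1969, 1–138.

[Bi] J. Bichon, *Hopf–Galois objects and cogroupoids*, Rev. Un. Mat. Argentina 55 (2014), 11–69.

[Br] M. Brandenburg, *Tensor categorical foundations of algebraic geometry*, arXiv:1410.1716.

[D] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990, 111–195.

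[EK] L. El Kaoutit and N. Kowalzig, *Morita theory for Hopf algebroids, principal bibundles, and weak equivalences*, Doc. Math. 22 (2017), 551–609; arXiv:1407.7461.

[H] M. Hovey, *Morita theory for Hopf algebroids and presheaves of groupoids*, Amer. J. Math. 124 (2002), 1289–1318; arXiv:math/0105137.

[HS] M. Hovey and N. Strickland, *Comodules and Landweber exact homology theories*, Adv. Math. 192 (2005), 427–456; arXiv:math/0301232.

[L] J. Lurie, *Tannaka duality for geometric stacks*, arXiv:math/0412266.

[M] B. Mesablishvili, *Pure morphisms of commutative rings are effective descent morphisms for modules – a new proof*, Theory Appl. Categ. 7 (2000), 38–42.

[N] N. Naumann, *The stack of formal groups in stable homotopy theory*, Adv. Math. 215 (2007), 569–600; arXiv:math/0503308.

[R] D. C. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, Academic Press, 1986.

[S1] D. Schäppi, *A characterization of categories of coherent sheaves of certain algebraic stacks*, arXiv:1206.2764.

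[S2] D. Schäppi, *Which abelian tensor categories are geometric?*, arXiv:1312.6358.

[Sch] P. Schauenburg, *Hopf bi-Galois extensions*, Comm. Algebra 24 (1996), 3797–3825.

[Se] G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968), 105–112.
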